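\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Diag}{\mathscr{D}}
\newcommand{\oDiag}{\overline{\mathscr{D}}}
\newcommand{\rA}{\mathscr{A}}
\newcommand{\rL}{\mathscr{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\BE}{\mathsf{BE}}
\newcommand{\RE}{\mathsf{RE}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\fP}{\mathsf{P}}
\newcommand{\fQ}{\mathsf{Q}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
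\newcommand{\Kb}{K^{\mathrm{b}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\tri}{\mathrm{tri}}
\newcommand{\uw}{{\underline{w}}}
\newcommand{\ux}{{\underline{x}}}
\newcommand{\uy}{{\underline{y}}}
\newcommand{\uz}{{\underline{z}}}
\newcommand{\be}{\mathbf{e}}

\title[Mixed perverse sheaves for Coxeter groups]{A short construction of mixed perverse sheaves for Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give short proofs of the main results of Achar--Riche--Vay on the Elias--Williamson diagrammatic category of an arbitrary realization: the construction of the abelian category of mixed perverse sheaves, with its standard and costandard objects, and the identification of the split Grothendieck group with the Hecke algebra. Everything is deduced from one observation, proved with one long exact sequence: light leaves form a basis of the space of morphisms from a Bott--Samelson object to a costandard Rouquier complex.
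\end{abstract}

\maketitle

\section{Introduction}

\subsection{The diagrammatic category and its homotopy categories}
\label{ss:setting}

Let $(W,S)$ be a Coxeter system with $S$ finite, let $\bk$ be an integral domain, and let $\h$ be a balanced realization of $(W,S)$ over $\bk$ satisfying Demazure surjectivity.\footnote{These are the standing assumptions of~\cite{arv}. The technical condition in the definition of a realization given in~\cite{ew} was later corrected; see~\cite{hazi} for an account. It enters this paper only through Theorem~\ref{thm:LL}.} Let $V$ be the underlying $\bk$-module, and set $R=\mathrm{Sym}(V^*)$, with $V^*$ in degree $2$. Elias--Williamson~\cite{ew} attach to these data a monoidal category defined by diagrams. We denote by $\Diag$ its additive version, whose objects are the finite direct sums of shifted Bott--Samelson objects $B_\uy(n)$. (No direct summands are added.) Applying $\bk \otimes_R (-)$ to its graded morphism spaces we obtain a category $\oDiag$. The \emph{biequivariant} and \emph{right-equivariant} categories of~\cite{amrw} are
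\[
\BE := \Kb \Diag, \qquad \RE := \Kb \oDiag.
\]
They are related by a forgetful functor, denoted $X \mapsto \overline{X}$. In order to treat both at once, we let $(\rA,\T,A)$ stand for either $(\Diag,\BE,R)$ or $(\oDiag,\RE,\bk)$.

Achar--Riche--Vay~\cite{arv} showed that $\T$ behaves like a derived category of sheaves on a flag variety, although in general no such variety exists. To state their results, call a subset of $W$ \emph{closed} if it is a lower set for the Bruhat order, and \emph{locally closed} if it has the form $I=I_0 \smallsetminus I_1$ with $I_1 \subset I_0$ both closed. Let $\rA_{I_0} \subset \rA$ be the full subcategory of sums of objects $B_\ux(n)$ with $\ux$ a \emph{reduced} expression for an element of $I_0$. Let $\rA_I$ be the quotient of $\rA_{I_0}$ by the morphisms factoring through $\rA_{I_1}$, and set $\T_I := \Kb \rA_I$. If $J$ is a closed subset of $I$ (i.e.~a lower set in $I$), we have evident functors
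\[
\T_J \xrightarrow{\ i_*\ } \T_I \xrightarrow{\ j^*\ } \T_{I \smallsetminus J}.
\]

\subsection{Standard objects and categorification}

For $s \in S$ consider the complexes
\[
\Delta_s = \bigl( B_s \to B_\varnothing(1) \bigr), \qquad \nabla_s = \bigl( B_\varnothing(-1) \to B_s \bigr),
\]
where $B_s$ is in degree $0$ and the differentials are the ``dot'' morphisms. For a reduced expression $\uw=(s_1, \ldots, s_r)$, the \emph{Rouquier complexes} are
\[
\Delta_\uw := \Delta_{s_1} \star \cdots \star \Delta_{s_r}, \qquad \nabla_\uw := \nabla_{s_1} \star \cdots \star \nabla_{s_r}.
\]
We use the same symbols for their images in $\RE$.

\begin{theorem}
\label{thm:A}
Let $I=I_0 \smallsetminus I_1$ be a locally closed subset of $W$.
\begin{enumerate}
\item
\label{it:A-Groth}
There is a unique ring isomorphism from the Hecke algebra $\mathcal{H}$ of $(W,S)$ to the split Grothendieck group $[\Diag]_\oplus$ such that $v \mapsto [B_\varnothing(1)]$ and $H_s+v \mapsto [B_s]$ for all $s \in S$.
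\item
\label{it:A-std}
The category $\T_I$ depends only on $I$, and $\T_W \cong \T$. For $w \in I$, the complexes $\Delta_\uw$ and $\nabla_\uw$ define objects $\Delta^I_w$ and $\nabla^I_w$ of $\T_I$ which, up to isomorphism, depend only on $w$. The shifts of either family generate $\T_I$, and
\[
\bigoplus_{n \in \Z} \Hom_{\T_I}(\Delta^I_x, \nabla^I_y(n)[i]) \cong
\begin{cases}
A & \text{if $x=y$ and $i=0$;}\\
0 & \text{otherwise.}
\end{cases}
\]
\item
\label{it:A-rec}
For any closed $J \subset I$, the functors $i_*$ and $j^*$ are part of a recollement. The functors $i_*$ and $j_!$ preserve the objects $\Delta_w$, and the functors $i_*$ and $j_*$ preserve the objects $\nabla_w$.
\end{enumerate}
\end{theorem}

\subsection{Perverse sheaves}

Set $\langle 1 \rangle := (-1)[1]$.

\begin{theorem}
\label{thm:B}
Assume that $\bk$ is Noetherian of finite global dimension, and that finitely generated projective $\bk$-modules are free. Let $I \subset W$ be locally closed.
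\begin{enumerate}
\item
\label{it:B-t}
There is a bounded t-structure on $\T_I$ whose nonpositive part is generated under extensions by the objects $\Delta^I_w \langle n \rangle [m]$ with $w \in I$, $n \in \Z$ and $m \geq 0$. For any closed $J \subset I$, it is glued from the corresponding t-structures on $\T_J$ and $\T_{I \smallsetminus J}$.
\item
\label{it:B-For}
The forgetful functor $\BE_I \to \RE_I$ is t-exact, and is fully faithful on the heart.
\item
\label{it:B-perv}
The objects $\Delta^I_w$ and $\nabla^I_w$ belong to the heart $\fP^\T_I$.
\item
\label{it:B-hw}
If $\bk$ is a field, then $\fP^\T_I$ is a finite length category whose simple objects are the $\rL^I_w \langle n \rangle$ for $(w,n) \in I \times \Z$, where $\rL^I_w$ is the image of a nonzero morphism $\Delta^I_w \to \nabla^I_w$. Moreover $\fP^\RE_I$ is a graded highest weight category, with standard objects $\Delta^I_w$ and costandard objects $\nabla^I_w$.
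\end{enumerate}
\end{theorem}

Both theorems are due to Achar--Riche--Vay, under the same hypotheses; see \cite[Proposition~5.6, Section~6, Section~7, \S8.1 and Section~9]{arv}. (The only difference is that in Theorem~\ref{thm:A}\eqref{it:A-rec} we allow $J$ to be infinite.) Our contribution is the proof. We do not revisit the further developments of~\cite{arv}, such as the socles of standard objects, tilting objects, or Ringel duality.

\subsection{The method}

In~\cite{arv} the recollement is built first, one stratum at a time. Standard objects are then defined by means of it, and only afterwards recognized as Rouquier complexes. We go in the opposite direction. Our starting point is Proposition~\ref{prop:key}: the morphisms from $B_\uy$ to shifts of $\nabla_\uw$ live in cohomological degree $0$, and have a basis consisting of the light leaves $B_\uy \to B_\uw$. The reason is that the long exact sequence which passes from $\nabla_\uw$ to $\nabla_{\uw s}$ reproduces the recursion defining light leaves. The braid relations, the formula in Theorem~\ref{thm:A}\eqref{it:A-std} and the description of the Grothendieck group then follow in a few lines each, before any subquotient of $\Diag$ has appeared.

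Apart from one-color relations, the only fact about $\Diag$ that we use is the light leaves basis of $\Hom^\bullet(B_\uy,B_\varnothing)$. This is a special case of the double leaves theorem, on which~\cite{arv} also rests. We do not need the cellularity of double leaves, nor the comparison of rex moves modulo lower terms.

A second simplification concerns the t-structure. An elementary Nakayama-type statement (Lemma~\ref{lem:nakayama}) lets us write down truncation triangles directly, and also gives Theorem~\ref{thm:B}\eqref{it:B-For}. It replaces both the linear Koszul duality and the left-monodromic categories used in~\cite{arv}.

\subsection{Relation with previous work}

For Soergel bimodules, the complexes $\Delta_\uw$ and their braid relations are due to Rouquier~\cite{rouquier}. The formula in Theorem~\ref{thm:A}\eqref{it:A-std}, which he conjectured, was proved for reflection faithful representations by Libedinsky--Williamson~\cite{lw}, by means of support filtrations. Proposition~\ref{prop:key} can be seen as a diagrammatic counterpart of their exactness result for augmented Rouquier complexes. Semiorthogonal decompositions by Rouquier complexes are used in that setting in~\cite{ghmn}.

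The work closest to our Section~\ref{sec:standard} is that of Maltoni~\cite{maltoni}, who proves the braid relations and Rouquier's formula in the diagrammatic category without recollement. He develops a diagrammatic calculus for morphisms between Rouquier complexes, and orders the light leaves in the full $\Hom$ complex so that the differential becomes triangular; see also~\cite{maltoni2}. Our induction requires no such description of the differential. The recursion it relies on is familiar for morphism spaces modulo lower terms; see~\cite[Proposition~7.6]{ew} and~\cite[Lemma~2.2]{lp}.

Obtaining a t-structure from an exceptional collection is a classical idea (see e.g.~\cite{bezru}), and Proposition~\ref{prop:quotient} is analogous to a result of Achar--Rider on tilting objects~\cite[Proposition~2.13]{arider}. In three places the argument of~\cite{arv} is already short, and we reproduce it: the construction of the morphism from $\mathcal{H}$ in~\S\ref{ss:Groth}, the convolution argument of~\S\ref{ss:perverse}, and the check of the highest weight axioms in~\S\ref{ss:field}. No result of~\cite{arv} is assumed in our proofs.

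\subsection{Contents}

Section~\ref{sec:prelim} recalls what we need about triangulated categories and about $\Diag$. In Section~\ref{sec:standard} we prove the key proposition and Theorem~\ref{thm:A}\eqref{it:A-Groth}. The rest of Theorem~\ref{thm:A} is proved in Section~\ref{sec:recollement}, and Theorem~\ref{thm:B} in Section~\ref{sec:t}.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Triangulated categories}
\label{ss:triangulated}

For $X,Y$ in $\T$ or in $\T_I$, we write $\uHom(X,Y)$ for the usual $\Hom$ complex of graded $A$-modules. Its cohomology is
\[
\sH^i(X,Y) := \bigoplus_{n \in \Z} \Hom(X,Y(n)[i]).
\]
If $\cX$ is a class of objects, $\langle \cX \rangle_\ext$ denotes the smallest strictly full subcategory which contains $0$ and $\cX$ and is stable under extensions. We write $\langle \cX \rangle_\tri$ if stability under $[\pm 1]$ and $(\pm 1)$ is also required. Recall that $\cX * \cY$ is the class of objects $Z$ admitting a distinguished triangle $X \to Z \to Y \xrightarrow{[1]}$ with $X \in \cX$ and $Y \in \cY$. We will use two standard facts.
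\begin{enumerate}
\item[(T1)]
If $\cX$ and $\cY$ contain $0$, are stable under extensions and satisfy $\Hom(\cX,\cY[1])=0$, then $\langle \cX \cup \cY \rangle_\ext = \cX * \cY$. Indeed the triangles defining $\cY * \cX$ split, so that $\cY * \cX \subset \cX * \cY$, and $*$ is associative~\cite[Lemme~1.3.10]{bbd}.
\item[(T2)]
If $\mathcal{N}$ is a triangulated subcategory, and if $\Hom(X,\mathcal{N})=0$ or $\Hom(\mathcal{N},Y)=0$, then the functor to the Verdier quotient by $\mathcal{N}$ is bijective on $\Hom(X,Y)$; see~\cite[Chap.~II, \S2.3]{verdier}.
\end{enumerate}

\subsection{One-color calculus}
\label{ss:one-color}

The product on $\Diag$, and the induced one on $\BE$, are denoted $\star$. The ring $R$ acts on $\Hom^\bullet(B,B') = \bigoplus_n \Hom(B,B'(n))$ through the leftmost region of diagrams. Reflecting diagrams in a horizontal axis defines an $A$-linear duality $\D$ of $\T$, which fixes each $B_\uy$ and exchanges $\Delta_\uw$ and $\nabla_\uw$.

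Fix $s \in S$. The dots and trivalent vertices
\begin{gather*}
\eta : B_\varnothing(-1) \to B_s, \qquad \varepsilon : B_s \to B_\varnothing(1), \\
\delta : B_s(1) \to B_s \star B_s, \qquad \mu : B_s \star B_s \to B_s(-1)
\end{gather*}
make $B_s$ a Frobenius object~\cite[Section~5]{ew}. In particular, omitting shifts, we have
\begin{equation}
\label{eqn:unit}
\mu \circ (\eta \star \id) = \mu \circ (\id \star \eta) = \id = (\varepsilon \star \id) \circ \delta = (\id \star \varepsilon) \circ \delta,
\end{equation}
and there is a natural isomorphism of graded $R$-modules
\begin{equation}
\label{eqn:adj}
\Hom^\bullet(B, B' \star B_s) \xrightarrow{\sim} \Hom^\bullet(B \star B_s, B'), \qquad f \mapsto f^\flat := (\id_{B'} \star \varepsilon\mu) \circ (f \star \id_{B_s}).
\end{equation}
By~\eqref{eqn:unit}, for $g \in \Hom^\bullet(B,B')$ we have
\begin{equation}
\label{eqn:flat}
(g \star \eta)^\flat = g \star \varepsilon.
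\end{equation}
Finally, by~\cite[(5.14)]{ew} there is a decomposition
\begin{equation}
\label{eqn:BsBs}
B_s \star B_s \cong B_s(1) \oplus B_s(-1),
\end{equation}
in which $\delta$ is the inclusion of the first summand and $\mu$ is the projection to the second one. The following consequence is well known; see~\cite{rouquier} and~\cite[Lemma~4.2.4]{amrw}.

\begin{lemma}
\label{lem:rank-one}
In $\BE$ we have $\Delta_s \star B_s \cong B_s(-1)$ and $\Delta_s \star \nabla_s \cong B_\varnothing \cong \nabla_s \star \Delta_s$.
\end{lemma}

\begin{proof}
The complex $\Delta_s \star B_s$ is $B_s \star B_s \to B_s(1)$, and the two other products have the form
\[
B_s(-1) \to (B_s \star B_s) \oplus B_\varnothing \to B_s(1).
\]
Decompose $B_s \star B_s$ as in~\eqref{eqn:BsBs}. By~\eqref{eqn:unit}, the components $B_s(1) \to B_s(1)$ and $B_s(-1) \to B_s(-1)$ of the differentials are $\pm\id$. Cancelling them by Gaussian elimination gives the result.
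\end{proof}

We also record the two distinguished triangles
\begin{equation}
\label{eqn:triangles}
\Delta_s \to B_s \xrightarrow{\varepsilon} B_\varnothing(1) \xrightarrow{[1]}, \qquad
B_\varnothing(-1) \xrightarrow{\eta} B_s \to \nabla_s \xrightarrow{[1]}.
\end{equation}

\subsection{Light leaves}
\label{ss:LL}

For an expression $\uy=(s_1, \ldots, s_r)$ and $x \in W$, let $M(\uy,x)$ be the set of $\be \in \{0,1\}^r$ such that $s_1^{e_1} \cdots s_r^{e_r}=x$. Any two reduced expressions $\ux,\ux'$ for $x$ are related by a sequence of braid relations. The composition $B_\ux \to B_{\ux'}$ of the corresponding $2m_{st}$-valent vertices is called a \emph{rex move}; it has degree $0$.

A \emph{light leaf of type} $\be \in M(\uy,x)$ is a homogeneous morphism $B_\uy \to B_\ux$, with $\ux$ a reduced expression for $x$, obtained from $\id_{B_\varnothing}$ (the light leaf of empty type) by the following rules; see~\cite{libedinsky} and~\cite[\S6.1]{ew}. Let $L : B_\uy \to B_\ux$ be a light leaf of type $\be$, and let $s \in S$.
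\begin{enumerate}
\item[(R)]
The composition of $L$ with a rex move is a light leaf of type $\be$.
\item[(U)]
If $xs>x$, then $L \star \varepsilon$ and $L \star \id_{B_s}$ are light leaves with source $B_{\uy s}$, of types $\be0$ and $\be1$ respectively.
\item[(D)]
If $\ux=\uz s$, then $(\id_{B_\uz} \star \mu) \circ (L \star \id_{B_s})$ and $L^\flat$ are light leaves with source $B_{\uy s}$, of types $\be0$ and $\be1$ respectively.
\end{enumerate}
A \emph{system from $\uy$ to $\ux$} is a choice of one light leaf $B_\uy \to B_\ux$ of type $\be$ for each $\be \in M(\uy,x)$. By rule (R), systems exist for every reduced expression $\ux$.

\begin{theorem}[{Elias--Williamson~\cite[Theorem~6.12 and Proposition~6.13]{ew}}]
\label{thm:LL}
Any system from $\uy$ to $\varnothing$ is a basis of the $R$-module $\Hom^\bullet(B_\uy,B_\varnothing)$.
\end{theorem}

In view of~\eqref{eqn:adj}, it follows that all the $R$-modules $\Hom^\bullet(B,B')$ are graded free of finite rank.

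\section{Standard and costandard objects}
\label{sec:standard}

\subsection{Morphisms to a costandard object}

Let $\uw$ be a reduced expression for $w$. The complex $\nabla_\uw$ lives in nonpositive degrees and has $B_\uw$ as its term of degree $0$, so there is a morphism of complexes
\[
\iota_\uw : B_\uw \to \nabla_\uw.
\]
The other terms of $\nabla_\uw$, and likewise of $\Delta_\uw$, are sums of objects $B_\uy(n)$ with $\uy$ a proper subword of $\uw$. For such a word, $M(\uy,x)$ is empty unless $x<w$.

\begin{prop}
\label{prop:key}
Let $\uw$ be a reduced expression, and let $\uy$ be any expression. In $\BE$ we have $\sH^i(B_\uy,\nabla_\uw)=0$ for $i \neq 0$. Moreover, for any system $(L_\be)$ from $\uy$ to $\uw$, the morphisms $\iota_\uw \circ L_\be$ form an $R$-basis of $\sH^0(B_\uy,\nabla_\uw)$.
\end{prop}

\begin{proof}
We use induction on the length of $\uw$, for all $\uy$ at once. If $\uw$ is empty, the statement is Theorem~\ref{thm:LL}. Assume it holds for $\uw$, and let $s \in S$ be such that $\uw s$ is reduced. From~\eqref{eqn:triangles} we obtain a distinguished triangle
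\[
\nabla_\uw(-1) \xrightarrow{\id \star \eta} \nabla_\uw \star B_s \to \nabla_{\uw s} \xrightarrow{[1]}.
\]
Apply $\sH^*(B_\uy,-)$, and identify $\sH^*(B_\uy,\nabla_\uw \star B_s)$ with $\sH^*(B_{\uy s},\nabla_\uw)$ by~\eqref{eqn:adj}. By induction we find that $\sH^i(B_\uy,\nabla_{\uw s})=0$ for $i \notin \{-1,0\}$, and that there is an exact sequence
\begin{multline*}
0 \to \sH^{-1}(B_\uy,\nabla_{\uw s}) \to \sH^0(B_\uy,\nabla_\uw)(-1) \\
\xrightarrow{\ a\ } \sH^0(B_{\uy s},\nabla_\uw) \xrightarrow{\ b\ } \sH^0(B_\uy,\nabla_{\uw s}) \to 0.
\end{multline*}
Let $(L_\be)$ be any system from $\uy$ to $\uw s$, and choose a system $(K_{\mathbf{f}})$ from $\uy$ to $\uw$. By~\eqref{eqn:flat} and the naturality of~\eqref{eqn:adj}, we have
\[
a(\iota_\uw \circ K_{\mathbf{f}}) = \iota_\uw \circ (K_{\mathbf{f}} \star \varepsilon), \qquad b(\iota_\uw \circ L_\be^\flat) = \iota_{\uw s} \circ L_\be.
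\]
Now $M(\uy s,w)$ consists of the sequences $\mathbf{f}0$ with $\mathbf{f} \in M(\uy,w)$ and $\be1$ with $\be \in M(\uy,ws)$. So, by rules (U) and (D), the morphisms $K_{\mathbf{f}} \star \varepsilon$ and $L_\be^\flat$ together form a system from $\uy s$ to $\uw$. By induction, their compositions with $\iota_\uw$ form a basis of $\sH^0(B_{\uy s},\nabla_\uw)$.

Thus $a$ maps a basis bijectively to a part of a basis, and $b$ maps the remaining part to the family $(\iota_{\uw s} \circ L_\be)$. Hence $\sH^{-1}(B_\uy,\nabla_{\uw s})=0$, and this family is a basis of $\sH^0(B_\uy,\nabla_{\uw s})$.
\end{proof}

\subsection{Braid relations and orthogonality}

\begin{cor}
\label{cor:braid}
If $\uw$ and $\uw'$ are reduced expressions for the same element $w$, then $\nabla_\uw \cong \nabla_{\uw'}$ and $\Delta_\uw \cong \Delta_{\uw'}$.
\end{cor}

\begin{proof}
Choose a rex move $\rho : B_\uw \to B_{\uw'}$. The cone $N$ of $\iota_\uw$ is built from objects $B_\uy$ with $M(\uy,w)=\varnothing$, so $\sH^*(N,\nabla_{\uw'})=0$ by Proposition~\ref{prop:key}. Hence there exists $f : \nabla_\uw \to \nabla_{\uw'}$ such that $f \circ \iota_\uw = \iota_{\uw'} \circ \rho$. By rule (R), composition with $\rho$ takes systems to systems. So for every $\uy$ the map $\sH^*(B_\uy,f)$ takes a basis to a basis. Since the objects $B_\uy(n)$ generate $\BE$, the Yoneda lemma shows that $f$ is an isomorphism. The second claim follows by applying $\D$.
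\end{proof}

From now on we write $\Delta_w$ and $\nabla_w$. Note that $\Delta_w \star \Delta_s \cong \Delta_{ws}$ if $ws>w$.

\begin{cor}
\label{cor:Hom}
The following properties hold in $\T$.
\begin{enumerate}
\item
\label{it:Hom-B}
For any expression $\uy$, the modules $\sH^*(B_\uy,\nabla_x)$ and $\sH^*(\Delta_x,B_\uy)$ are concentrated in cohomological degree $0$. They vanish if $M(\uy,x)=\varnothing$, and are isomorphic to $A$ if $\uy$ is a reduced expression for $x$.
\item
\label{it:Hom-D}
We have $\sH^*(\Delta_x,\Delta_y)=0$ unless $x \leq y$, and $\sH^*(\Delta_x,\nabla_y)=0$ unless $x=y$. Moreover $\sH^*(\Delta_x,\Delta_x) \cong \sH^*(\Delta_x,\nabla_x) \cong A$, in cohomological degree $0$.
\end{enumerate}
\end{cor}

\begin{proof}
\eqref{it:Hom-B} By duality it suffices to consider $\nabla_x$. In $\BE$ the claim is contained in Proposition~\ref{prop:key}. That proposition also shows that the bounded complex of free $R$-modules $\uHom(B_\uy,\nabla_x)$ has free cohomology, and so is homotopy equivalent to its cohomology. Applying $\bk \otimes_R (-)$ we obtain the claim in $\RE$.

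\eqref{it:Hom-D} Let $\uy$ be a reduced expression for $y$, and let $Y$ be $\Delta_\uy$ or $\nabla_\uy$. If $x \not\leq y$, then by~\eqref{it:Hom-B} the functor $\sH^*(\Delta_x,-)$ kills every term of $Y$. If $x=y$ it kills every term except $B_\uy$, which contributes $A$. Finally, $\D$ identifies $\sH^*(\Delta_x,\nabla_y)$ with $\sH^*(\Delta_y,\nabla_x)$, so this module also vanishes if $y \not\leq x$.
\end{proof}

\subsection{The Grothendieck group}
\label{ss:Groth}

Recall that $\mathcal{H}$ is the $\Z[v,v^{-1}]$-algebra generated by elements $H_s$ subject to the braid relations and to $(H_s+v)^2=(v+v^{-1})(H_s+v)$. It is spanned by the products $H_w$ of generators along reduced expressions.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:A}\eqref{it:A-Groth}}]
The split Grothendieck group of an additive category is the Grothendieck group of its bounded homotopy category~\cite{rose}, so we can work in the Grothendieck ring of $\BE$. There we have $[\Delta_s]+[B_\varnothing(1)]=[B_s]$. By~\eqref{eqn:BsBs} and Corollary~\ref{cor:braid}, there is a unique ring morphism as in the statement, and it sends $v^m H_x$ to $[\Delta_x(m)]$. It is surjective, since its image contains all the classes $[B_\uy(n)]$. For $y \in W$, the Laurent polynomial
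\[
\chi_y(X) := \sum_{i,n} (-1)^i \operatorname{rank}_\bk \Hom_\RE(\overline{X},\nabla_y(n)[i]) \cdot v^n
\]
is additive on distinguished triangles, and $\chi_y(\Delta_x(m)) = \delta_{x,y} v^m$ by Corollary~\ref{cor:Hom}. So the classes $[\Delta_x(m)]$ are linearly independent over $\Z$, and our morphism is injective.
\end{proof}

\section{Recollement}
\label{sec:recollement}

\subsection{Closed subsets}

\begin{lemma}
\label{lem:filtration}
For any expression $\uy$, in $\T$ we have
\[
B_\uy \in \langle \Delta_x(n) : M(\uy,x) \neq \varnothing, \ n \in \Z \rangle_\ext.
\]
\end{lemma}

\begin{proof}
We can assume that $\T=\BE$. By induction on the length of $\uy$, it suffices to show that if $z<zs$, then $\Delta_z \star B_s$ and $\Delta_{zs} \star B_s$ lie in $\langle \Delta_z(n), \Delta_{zs}(n) : n \in \Z \rangle_\ext$. For the first object this follows from the triangle $\Delta_{zs} \to \Delta_z \star B_s \to \Delta_z(1) \xrightarrow{[1]}$ given by~\eqref{eqn:triangles}. The second one is isomorphic to $\Delta_z \star B_s(-1)$ by Lemma~\ref{lem:rank-one}.
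\end{proof}

If $J \subset W$ is closed, the functor $\T_J \to \T$ is fully faithful, and we identify $\T_J$ with its essential image.

\begin{cor}
\label{cor:closed}
If $J \subset W$ is closed, then $\T_J = \langle \Delta_x : x \in J \rangle_\tri = \langle \nabla_x : x \in J \rangle_\tri$. Moreover $\T_W=\T$.
\end{cor}

\begin{proof}
Let $\ux$ be a reduced expression for $x$. By Lemma~\ref{lem:filtration}, the cone of $\D(\iota_\ux) : \Delta_x \to B_\ux$ lies in $\langle \Delta_z : z<x \rangle_\tri$. The first equality follows by induction on the length of $x$, and the second one by duality. The last claim follows from the first and Lemma~\ref{lem:filtration}.
\end{proof}

\subsection{Locally closed subsets}

Let $I=I_0 \smallsetminus I_1$, with $I_1 \subset I_0$ closed. The natural functor $q : \T_{I_0} \to \T_I$ kills $\T_{I_1}$.

\begin{prop}
\label{prop:quotient}
The functor $q$ induces an equivalence from the Verdier quotient $\fQ := \T_{I_0} / \T_{I_1}$ to $\T_I$.
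\end{prop}

\begin{proof}
Let $B,B'$ be in $\rA_{I_0}$. By Lemma~\ref{lem:filtration}, Corollary~\ref{cor:Hom}\eqref{it:Hom-D} and (T1), there is a distinguished triangle $X \to B \to Y \xrightarrow{[1]}$ with
\[
X \in \langle \Delta_x(n) : x \in I, \ n \in \Z \rangle_\ext, \qquad Y \in \langle \Delta_y(n) : y \in I_1, \ n \in \Z \rangle_\ext.
\]
We have $Y \in \T_{I_1}$ and $\Hom(X,\T_{I_1})=0$, so (T2) gives
\[
\Hom_\fQ(B,B'[i]) \cong \Hom_\T(X,B'[i]).
\]
By Corollary~\ref{cor:Hom}\eqref{it:Hom-B}, the right-hand side vanishes for $i \neq 0$, and $\Hom_\T(Y,B'[1])=0$. The latter fact shows that $\Hom_\rA(B,B') \to \Hom_\fQ(B,B')$ is surjective. This map kills the morphisms factoring through $\rA_{I_1}$, so it induces a surjection
\[
\Hom_{\rA_I}(B,B') \to \Hom_\fQ(B,B'),
\]
of which the functor $\fQ \to \T_I$ provides a left inverse. Hence this functor is bijective on $\Hom_\fQ(B,B'[i])$ for every $i$. Since the objects of $\rA_{I_0}$ generate both triangulated categories, it is an equivalence.
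\end{proof}

For $w \in I$, Corollary~\ref{cor:closed} allows us to set $\Delta^I_w := q(\Delta_w)$ and $\nabla^I_w := q(\nabla_w)$.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:A}\eqref{it:A-std}}]
By Corollary~\ref{cor:closed}, each of these two families generates $\T_I$. For $w \in I$ we have $\Hom(\Delta_w,\T_{I_1})=0=\Hom(\T_{I_1},\nabla_w)$ by Corollary~\ref{cor:Hom}\eqref{it:Hom-B}. So by Proposition~\ref{prop:quotient} and (T2), for any $X$ in $\T_{I_0}$ the functor $q$ induces isomorphisms
\begin{equation}
\label{eqn:q}
\sH^*(\Delta_w,X) \xrightarrow{\sim} \sH^*(\Delta^I_w,qX), \qquad \sH^*(X,\nabla_w) \xrightarrow{\sim} \sH^*(qX,\nabla^I_w).
\end{equation}
Therefore Corollary~\ref{cor:Hom}\eqref{it:Hom-D} holds in $\T_I$, and $q$ restricts to an equivalence
\begin{equation}
\label{eqn:model}
\langle \Delta_w : w \in I \rangle_\tri \xrightarrow{\sim} \T_I,
\end{equation}
whose source is a subcategory of $\T$ depending only on $I$.
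\end{proof}

\subsection{The adjoint functors}
\label{ss:adjoints}

Let $J \subset I$ be closed, and set $U := I \smallsetminus J$. Then $J_0 := J \cup I_1$ is closed in $W$, and the functors $i_*$ and $j^*$ come from the presentations $J=J_0 \smallsetminus I_1$ and $U=I_0 \smallsetminus J_0$. Clearly $i_*$ is fully faithful and preserves standard and costandard objects, and $j^* i_*=0$.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:A}\eqref{it:A-rec}}]
Set $\cX := \langle \Delta^I_w : w \in U \rangle_\tri$. Comparing~\eqref{eqn:q} for $I$ and for $U$, we see that $j^*$ is bijective on $\Hom(X,Y)$ for all $X \in \cX$ and $Y \in \T_I$. Hence $j^*$ restricts to an equivalence $\cX \xrightarrow{\sim} \T_U$, and the inverse equivalence defines a fully faithful left adjoint $j_!$ to $j^*$, with $j_! \Delta^U_w \cong \Delta^I_w$.

Next, $\Hom(\cX,i_*\T_J)=0$, and these two subcategories generate $\T_I$. By (T1), any $Z$ in $\T_I$ fits in a distinguished triangle
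\[
j_! X \to Z \to i_* Y \xrightarrow{[1]}.
\]
Applying $j^*$ identifies the first arrow with the adjunction morphism $j_! j^* Z \to Z$. Applying $\Hom(-,i_*Y')$ for $Y'$ in $\T_J$ shows that $i_*$ has a left adjoint $i^*$, and identifies the second arrow with $Z \to i_* i^* Z$.

Conjugating by $\D$, which commutes with $i_*$ and $j^*$, we obtain the right adjoints $j_*$ and $i^!$, with the dual properties. These are the axioms of~\cite[\S1.4.3]{bbd}.
\end{proof}

\section{The perverse t-structure}
\label{sec:t}

In this section $\bk$ satisfies the assumptions of Theorem~\ref{thm:B}, and $I \subset W$ is locally closed.

\subsection{A Nakayama lemma}

For $X,Y$ in $\T_I$ we consider the graded $\bk$-modules
\[
\sE^m(X,Y) := \bigoplus_{n \in \Z} \Hom(X,Y \langle n \rangle [m]).
\]
Since $\langle n \rangle [m]=(-n)[n+m]$, this is the part of $\sH^*(X,Y)$ of \emph{total} degree $m$, where the total degree is the sum of the cohomological and internal degrees.

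\begin{lemma}
\label{lem:nakayama}
Let $X,Y$ be in $\BE_I$, and let $k \in \Z$. Then $\sE^{<k}(X,Y)=0$ if and only if $\sE^{<k}(\overline{X},\overline{Y})=0$. In this case, the map $\sE^k(X,Y) \to \sE^k(\overline{X},\overline{Y})$ is bijective.
\end{lemma}

\begin{proof}
The equivalences~\eqref{eqn:model} commute with the forgetful functor, so we can assume that $X$ and $Y$ are in $\BE$. Consider the complex $M=\uHom(X,Y)$, graded by total degree, and let $\fm \subset R$ be the augmentation ideal. Then $M$ is free of finite rank over $R$, and $\overline{M} := M/\fm M$ computes $\sE^*(\overline{X},\overline{Y})$. The filtration of $\fm M$ by the subcomplexes $\fm^p M$ is finite in each degree, and its subquotients are
\[
\mathrm{Sym}^p(V^*) \otimes_\bk \overline{M}[-2p] \qquad (p \geq 1).
\]
So if $\overline{M}$ has no cohomology in degrees $<k$, then $\fm M$ has none in degrees $\leq k+1$, and $M \to \overline{M}$ is an isomorphism on cohomology in degrees $\leq k$. This proves everything but the ``only if'' part. For that, apply the same statement to the lowest degree in which $\overline{M}$ has cohomology (if there is one): $M$ has nonzero cohomology in this degree too.
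\end{proof}

\subsection{Construction of the t-structure}

For $w \in I$ we define a cohomological functor from $\T_I$ to graded $\bk$-modules by
\[
\sF^m_w(X) := \sE^m(\Delta^I_w,\overline{X}),
\]
where the right-hand side is computed in $\RE_I$, and $\overline{X}=X$ if $\T=\RE$. By Corollary~\ref{cor:Hom}\eqref{it:Hom-D} and~\eqref{eqn:q} we have
\begin{equation}
\label{eqn:F}
\sF^*_w(\Delta^I_w)=\bk \cdot \id, \qquad \sF^*_x(\Delta^I_w)=0 \quad \text{unless $x \leq w$.}
\end{equation}
Since standard objects generate $\T_I$ and $\bk$ is Noetherian, it follows that $\bigoplus_{w,m} \sF^m_w(X)$ is a finitely generated $\bk$-module for any $X$. We set
\begin{align*}
\T_I^{\leq 0} &:= \langle \Delta^I_w \langle n \rangle [m] : w \in I, \ n \in \Z, \ m \geq 0 \rangle_\ext, \\
\T_I^{\geq 0} &:= \{ X \mid \forall w \in I, \ \sE^{<0}(\Delta^I_w,X)=0 \} = \{ X \mid \forall w \in I, \ \sF^{<0}_w(X)=0 \},
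\end{align*}
where the last equality comes from Lemma~\ref{lem:nakayama}. Both subcategories are stable under $\langle \pm 1 \rangle$.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:B}\eqref{it:B-t}}]
The axioms concerning shifts and orthogonality hold by definition, and boundedness follows from the remarks above. We have to construct truncation triangles. Call a morphism $X \to X'$ a \emph{modification} if it fits in a distinguished triangle $Y \to X \to X' \xrightarrow{[1]}$ with $Y \in \T_I^{\leq 0}$. By the octahedral axiom, a composition of modifications is a modification. Call $w \in I$ \emph{bad} for $X$ if $\sF^{\leq 0}_w(X) \neq 0$. Our task is to modify a given $X$ into an object with no bad element.

Let $w$ be a maximal bad element, and let $k \leq 0$ be the lowest degree such that $N := \sF^k_w(X)$ is nonzero. By our assumptions on $\bk$, there is a resolution
\[
0 \to P_d \to \cdots \to P_0 \to N \to 0
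\]
by graded free $\bk$-modules of finite rank. By Lemma~\ref{lem:nakayama}, the images in $N$ of the vectors of a homogeneous basis of $P_0$ come from morphisms $\Delta^I_w \langle n \rangle [-k] \to X$ in $\T_I$. Let $X'$ be the cone of the sum of these morphisms. Then $X \to X'$ is a modification, and by~\eqref{eqn:F} we have
\[
\sF^{k-1}_w(X') \cong \ker(P_0 \to N), \qquad \sF^k_w(X')=0,
\]
while $\sF^m_w$ is unchanged in all other degrees. Repeating this with $P_1, \ldots, P_d$, we remove $N$ from $\sF^*_w(X)$ and change nothing else in this module. Treating the degrees $k+1, \ldots, 0$ in the same way, we reach an object for which $w$ is not bad.

By~\eqref{eqn:F}, these modifications do not affect $\sF^*_x$ unless $x \leq w$. So the finite set of elements lying below some bad element (or equal to one) has become strictly smaller, and we conclude by induction on its cardinality.

Finally, let $J$ and $U$ be as in~\S\ref{ss:adjoints}. Since $i_*$ and $j_!$ preserve standard objects, adjunction shows that $X \in \T_I^{\geq 0}$ if and only if $i^! X \in \T_J^{\geq 0}$ and $j^* X \in \T_U^{\geq 0}$. A t-structure is determined by its nonnegative part, so ours is the glued t-structure of~\cite[Th\'eor\`eme~1.4.10]{bbd}. In particular, $i_*$ and $j^*$ are t-exact.
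\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:B}\eqref{it:B-For}}]
The forgetful functor is right t-exact because it preserves standard objects, and left t-exact because $\sF^*_w(\overline{X})=\sF^*_w(X)$. If $X$ and $Y$ lie in the heart then $\sE^{<0}(X,Y)=0$, so full faithfulness is the case $k=0$ of Lemma~\ref{lem:nakayama}.
\end{proof}

\begin{rmk}
Our objects and our t-structure are those of~\cite{arv}. Indeed, the proof of Corollary~\ref{cor:closed} shows that $\Delta^{\{w\}}_w$ and $\nabla^{\{w\}}_w$ are both isomorphic to the image $b_w$ of $B_\uw$ in $\T_{\{w\}}$. By Theorem~\ref{thm:A}\eqref{it:A-rec}, $\Delta^I_w$ and $\nabla^I_w$ are then the $!$- and $*$-extensions of $b_w$, which is how they are defined in~\cite[\S6.3]{arv}. The two t-structures have the same nonpositive part; see~\cite[Lemma~7.5 and \S9.3]{arv}.
\end{rmk}

\subsection{Perversity of standard and costandard objects}
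\label{ss:perverse}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:B}\eqref{it:B-perv}}]
The forgetful functor, the functor $q$ and the full embedding $\T_{I_0} \to \T$ are t-exact, so it suffices to work in $\BE$. We have $\Delta_w \in \BE^{\leq 0}$ by definition, and $\nabla_w \in \BE^{\geq 0}$ by Corollary~\ref{cor:Hom}\eqref{it:Hom-D}. In particular $B_\varnothing$ lies in the heart.

We claim that $(-) \star \nabla_s$ preserves $\BE^{\leq 0}$. If $xs<x$, then $\Delta_x \star \nabla_s \cong \Delta_{xs}$ by Lemma~\ref{lem:rank-one}. If $xs>x$, the triangles~\eqref{eqn:triangles} show that
\[
\Delta_x \star \nabla_s \in \bigl\langle \Delta_{xs}, \ \Delta_x \langle -1 \rangle [1], \ \Delta_x \langle 1 \rangle \bigr\rangle_\ext.
\]
This proves the claim. By adjunction, the inverse functor $(-) \star \Delta_s$ preserves $\BE^{\geq 0}$. Applying these functors repeatedly to $B_\varnothing$, we obtain that $\nabla_w \in \BE^{\leq 0}$ and $\Delta_w \in \BE^{\geq 0}$.
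\end{proof}

\subsection{The case of field coefficients}
\label{ss:field}

We now assume that $\bk$ is a field, and write $\fP_I$ for $\fP^\T_I$. If $J \subset I$ is closed, then $\fP_J$ is the kernel of the exact functor $j^*$, and hence is a Serre subcategory of $\fP_I$. Every object of $\fP_I$ lies in such a subcategory with $J$ finite.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:B}\eqref{it:B-hw}}]
The category $\RE_{\{w\}}$ is generated by the shifts of $b_w$, and $\sH^*(b_w,b_w)=\bk$. So its objects are direct sums of shifts of $b_w$, and its heart is semisimple, with simple objects $b_w \langle n \rangle$. By Theorem~\ref{thm:B}\eqref{it:B-For}, the heart of $\BE_{\{w\}}$ has the same description.

A nonzero morphism $\Delta^I_w \to \nabla^I_w$ is unique up to scalar. It lives in $\fP_{I \cap \{\leq w\}}$, and by~\eqref{eqn:q} its restriction to $\{w\}$ is an isomorphism. Hence:
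\begin{enumerate}
\item[(a)]
the kernel of $\Delta^I_w \to \rL^I_w$ and the cokernel of $\rL^I_w \to \nabla^I_w$ lie in $\fP_{I \cap \{<w\}}$.
\end{enumerate}
To classify simple objects and prove finiteness of lengths, we can assume that $I$ is finite and use induction on $|I|$. Take $U=\{w\}$ with $w$ maximal, and $J=I \smallsetminus U$. By~\cite[Proposition~1.4.26]{bbd}, the simple objects of $\fP_I$ are those of $\fP_J$ together with the objects $j_{!*} b_w \langle n \rangle = \rL^I_w \langle n \rangle$. For $X$ in $\fP_I$, the object $j_! j^* X$ is a sum of objects $\Delta^I_w \langle n \rangle$, so it has finite length by (a) and induction. The cokernel of $j_! j^* X \to X$ lies in $\fP_J$, so $X$ has finite length too.

Now let $I$ be arbitrary and $\T=\RE$. As in~\cite[\S9.5]{arv}, we use the notion of graded highest weight category of~\cite[Definition~A.1]{ar}, asking only that the sets $\{\leq w\}$ be finite. Besides (a), the axioms are the following.
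\begin{enumerate}
\item[(b)]
$\Hom(\rL^I_x,\rL^I_y \langle n \rangle)$ is $\bk$ if $x=y$ and $n=0$, and is $0$ otherwise.
\item[(c)]
If $J \subset I$ is closed and $w$ is maximal in $J$, then $\Delta^I_w$ is a projective cover and $\nabla^I_w$ is an injective hull of $\rL^I_w$ in $\fP_J$.
\item[(d)]
$\Ext^2_{\fP_I}(\Delta^I_x,\nabla^I_y \langle n \rangle)=0$ for all $x,y \in I$ and $n \in \Z$.
\end{enumerate}
The space in (b) embeds in $\Hom(\Delta^I_x,\nabla^I_y \langle n \rangle)$, and the space in (d) embeds in $\Hom(\Delta^I_x,\nabla^I_y \langle n \rangle [2])$, as in the heart of any t-structure (see~\cite[Lemma~3.2.4]{bgs}). So both axioms follow from Theorem~\ref{thm:A}\eqref{it:A-std}. For (c), consider the restriction $j^* : \T_J \to \T_{\{w\}}$. On $\fP_J$ we have
\[
\Hom(\Delta^I_w,-) \cong \Hom(b_w,j^*(-)), \qquad \Hom(-,\nabla^I_w) \cong \Hom(j^*(-),b_w),
\]
and these functors are exact. Thus $\Delta^I_w$ is projective and $\nabla^I_w$ is injective in $\fP_J$. Both have endomorphism ring $\bk$, so they are indecomposable, and (c) follows.
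\end{proof}

\end{document}
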